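# A separable Banach space without Chebyshev subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garkavi constructed a nonseparable Banach space with no nontrivial Chebyshev subspace. We settle the separable case: real and complex $c_0$ admit such norms, arbitrarily close to the supremum norm. The same holds for every infinite-dimensional separable space with a countable boundary. In the real case, these norms are dense among all equivalent norms on every infinite-dimensional separable polyhedral space.

## 1. The problem and the result

A subspace $V$ of a Banach space $X$ is *proximinal* if every $x\in X$ has a nearest point in $V$, and *Chebyshev* if this point is always unique. It is *nontrivial* if $V\ne\{0\},X$. In the 1960s Garkavi [5] found a nonseparable Banach space with no nontrivial Chebyshev subspace. This left the following question (see [13] for the classical theory).

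> Does every separable Banach space of dimension at least two contain a nontrivial Chebyshev subspace?

To our knowledge the question has remained open. The known separable examples exclude only some kinds of Chebyshev subspaces.

* The space $c_0$ has no proper infinite-dimensional Chebyshev subspace, but it has Chebyshev lines. Real $L_1[0,1]$ has no nontrivial Chebyshev subspace of finite dimension or codimension, but $L_1[0,\frac12]$ is Chebyshev in it. See [5, 13].
* Ørno [10] constructed a separable reflexive space with no nonzero finite-dimensional Chebyshev subspace. Its ball has exposed points, so it has Chebyshev hyperplanes.
* Read [12] renormed $c_0$ so that no subspace of finite codimension at least two is proximinal. Kadets, López, Martín and Werner [8] extended this to all separable spaces containing $c_0$. Read's space is strictly convex [7], so all its finite-dimensional subspaces are Chebyshev.

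We exclude all dimensions and codimensions simultaneously.

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. A *countable boundary* for $(X,\|\cdot\|)$ is a sequence $(f_k)$ in the dual unit ball such that $\|x\|=\max_k|f_k(x)|$ for every $x$, the maximum being attained. The spaces $c_0$ and $C(K)$, for countable compact $K$, have countable boundaries, as do all their subspaces.

**Theorem 1.** *Let $(X,\|\cdot\|)$ be an infinite-dimensional separable Banach space with a countable boundary, and let $0<\varepsilon<1$. There is a norm $N$ on $X$ with*
$$(1-\varepsilon)\|x\|\le N(x)\le(1+\varepsilon)\|x\|$$
*and the following property. For every proper proximinal subspace $V$ of $(X,N)$ there are $x\notin V$ and a closed subspace $V_0\subseteq V$ such that every sufficiently small $v\in V_0$ is a nearest point to $x$ in $V$. One can arrange that*

* *(a) $V_0=V$, if $V$ is finite-dimensional;*
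* *(b) $V_0$ has finite codimension in $V$, if $2\le\operatorname{codim}V\le\infty$;*
* *(c) $V_0$ is infinite-dimensional, if $V$ is a hyperplane.*

*In particular, $(X,N)$ has no nontrivial Chebyshev subspace.*

A real Banach space is *polyhedral* if the unit ball of each finite-dimensional subspace is a polytope.

**Corollary 2.** *Let $X$ be an infinite-dimensional real Banach space isomorphic to a separable polyhedral space, for example $c_0$. Every equivalent norm on $X$ is a limit, uniformly on bounded sets, of equivalent norms with no nontrivial Chebyshev subspace.*

*Proof.* Every equivalent norm on $X$ is such a limit of polyhedral norms, by Deville, Fonf and Hájek [3]. Every separable polyhedral space has a countable boundary, by Fonf [4]. Apply Theorem 1. ∎

### Method

We start from the argument by which Jamjoom, Peralta, Siddiqui and Tahlawi classify Chebyshev subtriples of JBW\*-triples [6, Propositions 9 and 10]. Orthogonal elements satisfy $\|a+b\|=\max\{\|a\|,\|b\|\}$. Hence uniqueness fails as soon as the error of a best approximation is orthogonal to a nonzero element of the subspace. In $c_0$, every nonzero vector keeps its norm under small perturbations from a finite-codimensional subspace, so this obstruction applies to every proper infinite-dimensional subspace.

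We first construct a norm $w$ with this flatness property. We then cut countably many separated caps from its ball. The cuts create flat pieces parallel to every finite-dimensional subspace (Section 3), but the finite-codimensional flatness may be lost on them. A Borsuk–Ulam argument shows that every proximinal subspace of codimension at least two still has an approximation error away from all the cuts (Sections 4 and 5).

### Standard tools

Besides Hahn–Banach and Borsuk–Ulam, we use the following results.

* **Krein–Krasnoselskii–Milman** [9, Lemma 2.c.8]. If $F,H$ are subspaces of a normed space, $\dim F<\infty$ and $\dim H>\dim F$, then some unit vector of $H$ has distance $1$ from $F$.
* **Pechanec–Whitfield–Zizler** [11]. If the norm of an infinite-dimensional Banach space depends, near each nonzero point, on only finitely many continuous linear functionals, then the space contains an isomorphic copy of $c_0$.
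* **Sobczyk** [9]. Every copy of $c_0$ in a separable Banach space is complemented.

These hold over both fields. For the second, a complex space containing a real copy of $c_0$ has a nonconvergent weakly unconditionally Cauchy series. It therefore contains complex $c_0$, by the Bessaga–Pełczyński theorem [1].

## 2. Construction of the norm

Fix $0<\eta\le\min\{1/100,\varepsilon/11\}$ and a countable boundary $(f_k)$. The symbol $\|\cdot\|$ always denotes the original norm or a norm dual to it.

### 2.1. The norm $w$

There are $x_n\in X$ and $a_n\in X^*$, for $n\ge1$, with
$$\|x_n\|=\|a_n\|=1,\qquad a_n(x_m)=\delta_{nm},\qquad a_n\to0\ \text{weak}^*.$$
This is Day's construction [2]. Let $(y_k)$ be dense in $X$. At step $n$, choose a unit vector $x_n\in\bigcap_{k<n}\ker a_k$ at distance $1$ from $F=\operatorname{span}\{x_k,y_k:k<n\}$. Then choose a norm-one functional $a_n$ that vanishes on $F$ and has $a_n(x_n)=1$.

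Put $\lambda=1-11\eta$, $\lambda_k=\lambda+\eta/k$ and $b=\frac12+2\eta$. Define
$$w(x)=\max\Big\{\sup_k\lambda_k|f_k(x)|,\ \ b\sup_{m<n}\big(|a_m(x)|+|a_n(x)|\big)\Big\}.$$
Weighting a boundary in this way is a standard device in polyhedral renorming. Since $(f_k)$ is a boundary,
$$\lambda\|x\|<w(x)\le(1+4\eta)\|x\|\qquad(x\ne0).$$
Let $W=\{\psi\in X^*:|\psi|\le w\}$ be the dual ball of $w$.

**Lemma 3.** *For every $x\neq0$ there is a finite set $D_x\subseteq\{f_k\}\cup\{a_n\}$ such that, for $y$ near $x$, the value $w(y)$ depends only on $(f(y))_{f\in D_x}$.*

*Put $Z(x)=\bigcap_{f\in D_x}\ker f$. If $\psi\in W$ and $\psi(x)=w(x)$, then $\psi$ vanishes on $Z(x)$, and so $\psi\in\operatorname{span}D_x$.*

*Proof.* Choose $\lambda'>\lambda$ with $\lambda'\|x\|<w(x)$. Choose $n_0$ such that $\lambda_n<\lambda'$ and $|a_n(x)|\le\eta\|x\|$ for $n\ge n_0$. For $y$ near $x$,
$$w(y)>\lambda'\|y\|\quad\text{and}\quad\sup_{n\ge n_0}|a_n(y)|\le2\eta\|y\|.$$
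Since $b(1+2\eta)<\lambda$, every term in the definition of $w(y)$ that involves an index $\ge n_0$ is at most $\lambda'\|y\|$. Thus $w(y)$ is the maximum of the finitely many remaining terms.

For $\psi$ as stated and all small $z\in Z(x)$, we get $|w(x)+\psi(z)|\le w(x+z)=w(x)$. This forces $\psi|_{Z(x)}=0$. ∎

### 2.2. Auxiliary functionals

By Lemma 3 and the theorems quoted above, $X$ contains a complemented copy of $c_0$. Hence there are $z_j\in X$, $u_j\in X^*$ and $C<\infty$ such that
$$u_j(z_k)=\delta_{jk},\qquad\|u_j\|\le C,\qquad u_j\to0\ \text{weak}^*,$$
and such that, for every $(t_j)\in c_0$, the series $\sum_jt_jz_j$ converges with
$$\Big\|\sum_jt_jz_j\Big\|\le\sup_j|t_j|.\tag{1}$$

Choose pairwise disjoint infinite sets $I_0,I_1,I_2,\ldots\subseteq\mathbb N$. After deleting finitely many elements from each, we may assume that
$$|u_j(x_n)|\le\eta\qquad(n\ge1,\ j\in I_n).\tag{2}$$
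Let $Z_0=\overline{\operatorname{span}}\{z_j:j\in I_0\}$. Let $(\ell_i)$ be a weak\*-dense sequence in the original dual unit ball, and put
$$L=Z_0^\perp+\operatorname{span}\{f_k,a_n,\ell_i:k,n,i\ge1\}.$$
No closure is taken here. The space $X^*/Z_0^\perp\cong Z_0^*$ is an infinite-dimensional Banach space, so its algebraic dimension is uncountable. Therefore $L\ne X^*$. Choose $d\in X^*\setminus L$ with $\|d\|\le\eta/2$, and a linear map $\Lambda:X^*\to\mathbb K$ with
$$\Lambda|_L=0,\qquad\Lambda(d)=1.$$
The map $\Lambda$ need not be continuous.

### 2.3. The norm $N$

For each $n\ge1$, label the elements of $I_n$ bijectively by the triples of positive integers
$$(i,m,s)\quad\text{with}\quad i\le\min\{n,s\},\quad m\le s.$$
If $j\in I_n$ has label $(i,m,s)$, put $s(j)=s$ and
$$g_j=\ell_i-3a_n+\frac{6m}{\eta}\,u_j.$$
Pairing functionals from a dense family with separate far-out coordinates is an idea also used by Read [12]. Here the coordinate $u_j$ acts as a switch. Near $x_n$, changing it by about $\eta/m$ changes the sign of $\operatorname{Re}g_j$.

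Choose $\gamma>0$ such that
$$\gamma\sum_{s\ge1}s^22^{-s}(4+6Cs/\eta)\le\eta/2,$$
and define
$$K_n=\Big\{a_n+\frac dn+\gamma\sum_{j\in I_n}t_j2^{-s(j)}g_j:\ 0\le t_j\le1\Big\}.$$
At most $s^2$ elements of $I_n$ have $s(j)=s$. So the series converge absolutely, $K_n$ is norm compact, and
$$\|\kappa-a_n\|\le\eta\qquad(\kappa\in K_n).\tag{3}$$
Finally, set
$$q_n(x)=\max_{\kappa\in K_n}|\kappa(x)|,\qquad N(x)=\max\Big\{w(x),\ \sup_nq_n(x)\Big\}.$$
Then $(1-11\eta)\|x\|\le N(x)\le(1+4\eta)\|x\|$, which gives the estimate in Theorem 1. In particular, $\|x\|\le2N(x)$.

**Lemma 4.** *If $N(x)=1$, then $\limsup_nq_n(x)\le2\eta$, and there is $n$ such that $N=\max\{w,q_n\}$ near $x$.*

*Proof.* By (3), $q_n(x)\le|a_n(x)|+2\eta$, which proves the first claim. If $q_m(x)=q_n(x)=1$ with $m\ne n$, then
$$w(x)\ge2b(1-2\eta)=(1+4\eta)(1-2\eta)>1,$$
which is impossible. Together with the first claim, this gives an $n$ with $\sup_{m\ne n}q_m(x)<N(x)$. Both sides are continuous in $x$, so the inequality persists nearby. ∎

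## 3. Finite-dimensional subspaces

We prove Theorem 1(a). Let $V\neq\{0\}$ be finite-dimensional and put $\omega_j=\|u_j|_V\|$. Then $\omega_j\to0$ and $\|a_n|_V\|\to0$.

**Step 1: an element of some $K_n$ annihilates $V$.**

The restrictions $\ell_i|_V$ are dense in the unit ball of $V^*$. Choose $s_0$ so that those with $i\le s_0$ form a $\frac14$-net of this ball. The sets $I_n$ are disjoint, so $\min I_n\to\infty$. We can therefore fix $n\ge s_0$ with
$$\|a_n|_V\|\le\frac1{24},\qquad\sup_{j\in I_n}\omega_j\le\frac\eta{48},\qquad\big\|(a_n+d/n)|_V\big\|\le\gamma2^{-s_0}.\tag{4}$$

Let $\beta_s=\max\{\omega_j:j\in I_n,\ s(j)=s\}$. Let $m_s$ be the largest $m\in\{1,\dots,s\}$ with $m\beta_s\le\eta/48$. It exists by (4). Since $\beta_s\to0$, we have $m_s\to\infty$.

If $i\le s_0\le s$ and $j\in I_n$ has label $(i,m_s,s)$, then
$$\|(g_j-\ell_i)|_V\|\le\frac3{24}+\frac6{48}=\frac14.$$
Thus, for each fixed $s\ge s_0$, every point of the unit ball of $V^*$ is within $\frac12$ of one of these functionals $g_j|_V$.

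Start with $\rho_{s_0}=-(a_n+d/n)|_V$. Given $\rho_s\in V^*$ with $\|\rho_s\|\le\gamma2^{-s}$, choose $j_s\in I_n$ with a label of the form $(i,m_s,s)$ such that
$$\rho_{s+1}:=\rho_s-\gamma2^{-s}g_{j_s}|_V$$
has norm at most $\gamma2^{-s-1}$. Since $\rho_s\to0$, the functional
$$\kappa_0=a_n+\frac dn+\gamma\sum_{s\ge s_0}2^{-s}g_{j_s}\in K_n$$
vanishes on $V$.

**Step 2: the point $x$.**

For $j\in I_n$ put
$$r_j=\begin{cases}\eta/m_s+\omega_j&\text{if }j=j_s\text{ for some }s\ge s_0,\\-\omega_j&\text{otherwise.}\end{cases}$$
Then $|r_j|\le2\eta$. Also $r_j\to0$, because $m_s\to\infty$ and $\omega_j\to0$. Hence we may define
$$x=x_n+\sum_{j\in I_n}\big(r_j-u_j(x_n)\big)z_j.$$
By (1) and (2), $\|x-x_n\|\le3\eta$. Moreover $u_j(x)=r_j$ for $j\in I_n$.

**Step 3: $N(x-v)=|\kappa_0(x)|$ whenever $v\in V$ and $\|v\|\le\eta$.**

Put $y=x-v$. Then $\|y-x_n\|\le4\eta$, so $\|y\|\le1+4\eta\le1.04$ and $|a_k(y)|\le4\eta$ for $k\ne n$. By (3),
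$$q_n(y)\ge|\kappa_0(y)|\ge1-6\eta.$$
The other terms defining $N(y)$ are smaller:
$$\lambda_k|f_k(y)|\le(1-10\eta)(1+4\eta)<1-6\eta,$$
$$b\big(|a_k(y)|+|a_l(y)|\big)\le0.52\cdot1.08\quad(k<l),\qquad q_k(y)\le6\eta\quad(k\ne n).$$
Therefore $N(y)=q_n(y)$.

Choose $\kappa\in K_n$ and a scalar $\theta$ with $|\theta|=1$ and $\theta\kappa(y)=q_n(y)$. Using (3) and then $|a_n(y)-1|\le4\eta$, we obtain
$$\operatorname{Re}\theta a_n(y)\ge1-8\eta\ge0.92,\qquad\operatorname{Re}\theta\ge1-12\eta\ge0.88.$$
For $j\in I_n$ we have $u_j(y)=r_j-u_j(v)$ and $|u_j(v)|\le\eta\omega_j\le\omega_j\operatorname{Re}\theta$.

If $j=j_s$, it follows that $\operatorname{Re}\theta u_j(y)\ge(\eta/m_s)\operatorname{Re}\theta$. Hence
$$\operatorname{Re}\theta g_j(y)\ge6\cdot0.88-4\cdot1.04>0.$$
For every other $j\in I_n$, it follows that $\operatorname{Re}\theta u_j(y)\le0$. Hence
$$\operatorname{Re}\theta g_j(y)\le1.04-3\cdot0.92<0.$$
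So $\kappa_0$ maximizes $\kappa'\mapsto\operatorname{Re}\theta\kappa'(y)$ on $K_n$. Consequently
$$N(y)=\operatorname{Re}\theta\kappa(y)\le\operatorname{Re}\theta\kappa_0(y)\le|\kappa_0(y)|=|\kappa_0(x)|.$$

On the other hand, every $v'\in V$ satisfies
$$N(x-v')\ge|\kappa_0(x-v')|=|\kappa_0(x)|>0.$$
Thus $x\notin V$, and every $v\in V$ with $\|v\|\le\eta$ is a nearest point to $x$. This proves (a). ∎

## 4. Norm-attaining functionals

Let
$$\mathcal A=\{\varphi\in X^*:\ |\varphi|\le N,\ \text{and }\varphi(x)=N(x)=1\text{ for some }x\}.$$
We show that $\Lambda$ is weak\*-continuous on $\mathcal A$ and that its zeros there lie in $W$. Since $X$ is separable, the weak\* topology is metrizable on bounded subsets of $X^*$.

Let $\widehat K_n$ be the closed absolutely convex hull of $K_n$. It is norm compact, and $|\kappa|\le q_n$ for $\kappa\in\widehat K_n$. The subspace
$$E_n=Z_0^\perp+\operatorname{span}\{a_n,\ell_1,\dots,\ell_n\}$$
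is norm closed and contained in $L$. It contains $g_j$ for every $j\in I_n$, so
$$K_n\subseteq d/n+E_n.\tag{5}$$
Hence $\Lambda=1/n$ on $K_n$.

The closed subspace $\mathbb Kd\oplus E_n$ contains $\widehat K_n$. The restriction of $\Lambda$ to this subspace is norm continuous, because its kernel $E_n$ is closed. Taking absolutely convex combinations and limits in (3), we get
$$|\Lambda(\kappa)|\le\frac1n,\qquad\|\kappa-n\Lambda(\kappa)a_n\|\le\eta\qquad(\kappa\in\widehat K_n).\tag{6}$$

**Lemma 5.**

1. *Every $\varphi\in\mathcal A$ has, for some $n$, a representation*
$$\varphi=(1-t)\psi+t\kappa,\qquad t\in[0,1],\quad\psi\in W,\quad\kappa\in\widehat K_n.\tag{7}$$
2. *For every representation (7) of $\varphi\in\mathcal A$, we have $\Lambda(\varphi)=t\Lambda(\kappa)$. Moreover, $\Lambda(\varphi)=0$ if and only if $t=0$.*
3. *The restriction $\Lambda|_{\mathcal A}$ is weak\*-continuous.*

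*Proof.* Let $\varphi\in\mathcal A$ and fix $x$ with $\varphi(x)=N(x)=1$.

(1) By Lemma 4, $N$ agrees near $x$ with $p=\max\{w,q_n\}$ for some $n$. For $y\in X$ and small $\tau>0$,
$$1+\tau\operatorname{Re}\varphi(y)\le N(x+\tau y)=p(x+\tau y)\le1+\tau p(y).$$
Hence $|\varphi|\le p$. The set $\operatorname{conv}(W\cup\widehat K_n)$ is weak\*-compact and absolutely convex, and its support function is $p$. By separation it contains $\varphi$.

(2) We have $|\psi(x)|\le1$ and $|\kappa(x)|\le1$. If $t<1$, then $\psi(x)=1=w(x)$, so $\psi\in L$ by Lemma 3. Thus $\Lambda(\varphi)=t\Lambda(\kappa)$, and this is trivially true for $t=1$ as well.

If $t>0$, then $\kappa(x)=1$. In that case $\Lambda(\kappa)\ne0$, since otherwise (6) would give $|\kappa(x)|\le\eta\|x\|\le2\eta$.

(3) Let $\varphi_k\in\mathcal A$ converge weak\* to $\varphi$. It suffices to show that every subsequence has a further subsequence along which $\Lambda(\varphi_k)\to\Lambda(\varphi)$. Write
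$$\varphi_k=(1-t_k)\psi_k+t_k\kappa_k,\qquad\kappa_k\in\widehat K_{n_k},$$
as in (7). Passing to a subsequence, assume that $t_k\to t$, that $\psi_k\to\psi\in W$ and $\kappa_k\to\kappa$ weak\*, and that $(n_k)$ is constant or tends to infinity. Then $\varphi=(1-t)\psi+t\kappa$.

If $n_k=n$ for all $k$, compactness gives $\kappa\in\widehat K_n$ and $\kappa_k\to\kappa$ in norm. By part (2),
$$\Lambda(\varphi_k)=t_k\Lambda(\kappa_k)\to t\Lambda(\kappa)=\Lambda(\varphi).$$

If $n_k\to\infty$, then $|\Lambda(\varphi_k)|\le1/n_k\to0$. Lemma 4 gives $|\kappa(x)|\le2\eta$, so $\varphi(x)=1$ forces $t=0$. Then $\varphi\in W$ and $\varphi(x)=w(x)$. By Lemma 3, $\Lambda(\varphi)=0$. ∎

**Lemma 6.** *If $V$ is a proximinal subspace of $(X,N)$ with $\operatorname{codim}V\ge2$, then there is $\varphi\in\mathcal A\cap W$ that vanishes on $V$.*

*Proof.* Give $X/V$ the quotient norm of $N$ and identify its dual with $V^\perp$. Let $\Sigma$ be the unit sphere of a subspace of $X/V$ of dimension two over $\mathbb K$. For $y\in\Sigma$ put
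$$J(y)=\{\varphi\in V^\perp:\ |\varphi|\le N,\ \varphi(y)=1\}.$$
This set is nonempty, convex and weak\*-compact, and $J(-y)=-J(y)$. By proximinality, $y$ has a representative $x$ with $N(x)=1$, so $J(y)\subseteq\mathcal A$. By Lemma 5 it suffices to find a zero of $\Lambda$ in some $J(y)$.

Suppose there is none. By Lemma 5(3), each $\Lambda(J(y))$ is a compact convex subset of $\mathbb K$ that omits $0$. So there is $\xi_y\in\mathbb K$ with
$$\operatorname{Re}\big(\xi_y\Lambda(\varphi)\big)>0\qquad(\varphi\in J(y)).$$
The same inequality holds on $J(y')$ for all $y'\in\Sigma$ near $y$. Otherwise there would be $y_k\to y$ and $\varphi_k\in J(y_k)$ violating it. A subsequence of $(\varphi_k)$ would converge weak\* to an element of $J(y)$, contradicting Lemma 5(3).

A partition of unity now gives a continuous map $\xi:\Sigma\to\mathbb K$ with
$$\operatorname{Re}\big(\xi(y)\Lambda(\varphi)\big)>0\qquad(y\in\Sigma,\ \varphi\in J(y)).$$
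Applying this to $(y,\varphi)$ and to $(-y,-\varphi)$ shows that $\xi(y)\ne\xi(-y)$ for every $y$. Up to an odd homeomorphism of $\Sigma$, the map $\xi$ goes from $S^1$ to $\mathbb R$ in the real case and from $S^3$ to $\mathbb R^2$ in the complex case. This contradicts the Borsuk–Ulam theorem. ∎

## 5. Infinite-dimensional subspaces

We first record a construction used in both remaining cases. Given $x$ with $N(x)=1$, choose $n$ as in Lemma 4 and put
$$H=Z_0\cap Z(x)\cap\ker a_n\cap\bigcap_{i\le n}\ker\ell_i.$$
This is a closed subspace of finite codimension in $Z_0$. Every element of $E_n$ vanishes on it, so (5) gives
$$\kappa(h)=d(h)/n\qquad(\kappa\in K_n,\ h\in H).\tag{8}$$
Also $d|_H\ne0$. Otherwise $d|_{Z_0}$ would be a linear combination of the restrictions of the functionals in $D_x\cup\{a_n,\ell_1,\dots,\ell_n\}$, and so $d$ would belong to $L$.

### Proof of Theorem 1(c)

Let $V$ be a proximinal hyperplane. There are $x$ and $\varphi$ with $V=\ker\varphi$, $|\varphi|\le N$ and $\varphi(x)=N(x)=1$. Form $H$ as above and let $V_0=H\cap\ker d$, which is infinite-dimensional.

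For small $h\in V_0$, Lemma 3 gives $w(x-h)=w(x)$, and (8) gives $q_n(x-h)=q_n(x)$. Hence $N(x-h)=1$ by Lemma 4. Thus $|1-\varphi(h)|\le1$ for all small $h\in V_0$, which forces $V_0\subseteq V$. Since $\operatorname{dist}_N(x,V)=1$, all these $h$ are nearest points to $x$. ∎

### Proof of Theorem 1(b)

Let $V$ be proximinal with $\operatorname{codim}V\ge2$. Take $\varphi$ from Lemma 6 and $x$ with $\varphi(x)=N(x)=1$. Since $\varphi\in W$, we have $w(x)=1$, and $\varphi$ vanishes on $Z(x)$ by Lemma 3.

Form $n$ and $H$ as above. Let $O$ be an open neighbourhood of $x$ on which $N=\max\{w,q_n\}$ and on which $w$ depends only on the functionals in $D_x$. We claim that there is
$$x'\in O\cap(x+Z(x))\quad\text{with}\quad q_n(x')<1.\tag{9}$$

If $q_n(x)<1$, take $x'=x$. Otherwise put $\alpha=a_n(x)$. By (3), $|\alpha|\ge1-2\eta$, and every $\kappa\in K_n$ satisfies $|\kappa(x)-\alpha|\le2\eta\le|\alpha|/2$. Hence
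$$\operatorname{Re}\big(\overline\alpha\,\kappa(x)\big)\ge|\alpha|^2/2.$$
Choose $h\in H$ with $d(h)=n\alpha$. By (8), for $0<\tau<1$ and all $\kappa\in K_n$,
$$|\kappa(x-\tau h)|^2=|\kappa(x)-\tau\alpha|^2\le1-\tau(1-\tau)|\alpha|^2.$$
So $x'=x-\tau h$ satisfies (9) when $\tau$ is small.

By (9), all sufficiently small $z\in Z(x)$ satisfy
$$N(x'-z)=w(x'-z)=w(x)=1.$$
On the other hand, $\varphi(x')=1$ and $\varphi|_V=0$, so $N(x'-v)\ge1$ for every $v\in V$. The subspace $V_0=V\cap Z(x)$ is closed and has finite codimension in $V$, and each of its sufficiently small elements is a nearest point to $x'$. ∎

Finally, a nontrivial Chebyshev subspace would be proximinal. Part (a) applies if it is finite-dimensional, and part (b) or (c) applies otherwise. In each case $V_0\ne\{0\}$, which contradicts uniqueness. This completes the proof of Theorem 1.

## 6. Limits of the result

**Some hypothesis on $X$ is necessary.** If $X$ has the Radon–Nikodým property, then every equivalent unit ball has an exposed point. The kernel of an exposing functional is a Chebyshev hyperplane. We do not know whether every separable space containing $c_0$ can be renormed to have no nontrivial Chebyshev subspace.

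**Subspaces cannot be replaced by convex sets.** Let $X\neq\{0\}$ be separable and let $T:\ell_2\to X$ be compact with dense range. Then $M=T(B_{\ell_2})$ is compact and convex, and has more than one point. For $x\notin M$, separation gives $f\ne0$ such that all nearest points to $x$ maximize $\operatorname{Re}f$ on $M$. Since $T^*f\ne0$, the maximizer is unique. So $M$ is a Chebyshev set in every equivalent norm.
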